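\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\Lv}[1]{L^{\infty}_{v}L^{#1}_{h}}

\begin{document}
\title[The gradient of one velocity component at the exponent three]{On the three-dimensional Navier--Stokes equations with the gradient of one velocity component at the critical exponent three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a strong solution of the three-dimensional Navier--Stokes equations cannot blow up while the gradient of a single velocity component belongs to the scaling-invariant space $L^{2}_{t}L^{3,2}_{x}$. No smallness and no extra hypothesis on the initial vorticity are imposed. The Lebesgue space $L^{2}_{t}L^{3}_{x}$ is reached up to the power $\frac13$ of a logarithm. The proof couples the kinetic energy of horizontal planes with an $L^{\frac65}$-estimate of the vertical vorticity on the same planes.
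\end{abstract}

\section{Introduction and statement of results}

We are concerned with the Navier--Stokes equations in $\R^{3}$,
\begin{subequations}\label{NS}
\begin{align}
&\partial_{t}u+(u\cdot\nabla)u+\nabla\pi=\Delta u,\\
&\nabla\cdot u=0,\hspace{5mm}u(x,0)=u_{0}(x),
\end{align}
\end{subequations}
for the velocity $u=(u^{1},u^{2},u^{3})$ and the pressure $\pi$, with the viscosity normalized to one. We write $x=(x_{h},x_{3})$ and
\begin{equation*}
u^{h}\triangleq(u^{1},u^{2}),\hspace{5mm}\Omega\triangleq\nabla\times u,\hspace{5mm}\omega\triangleq\partial_{1}u^{2}-\partial_{2}u^{1}.
\end{equation*}
Divergence-free data $u_{0}\in H^{1}$ generate a unique strong solution on a maximal interval $[0,T^{\ast})$, and it is not known whether $T^{\ast}$ can be finite. The system is invariant under $u\mapsto\lambda u(\lambda x,\lambda^{2}t)$, and so are the classical continuation criteria. These are $u\in L^{p}_{t}L^{q}_{x}$ with $\frac2p+\frac3q=1$ (\cite{Prodi,Serrin,ESS}) and $\nabla u\in L^{p}_{t}L^{q}_{x}$ with $\frac2p+\frac3q=2$ (\cite{BdV}).

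Since \cite{NP} it has been asked whether one component is enough. For the gradient, the question is whether
\begin{equation}\label{grad}
\nabla u^{3}\in L^{p}(0,T^{\ast};L^{q}(\R^{3})),\hspace{5mm}\frac2p+\frac3q=2,
\end{equation}
rules out $T^{\ast}<\infty$. In various ranges of $q$, this was proved with the number $2$ on the right replaced by $\frac32$ in \cite{Pok}, by $\frac{11}{6}$ in \cite{KZ} and by $\frac{23}{12}$ in \cite{ZP}.

Two methods have since reached the scaling-invariant level. The first, due to \cite{CZ}, estimates $\omega$ together with $\partial_{3}u^{3}$. It yields the criterion $u^{3}\in L^{p}_{t}\dot H^{\frac12+\frac2p}$ for $4<p<6$, which was extended to $2\leq p<\infty$ in \cite{CZZ,HLLZ}. The recent works \cite{LYZ} (for $p>2$) and \cite{GXZ} (for $p=2$) replace the Sobolev space by $\dot B^{\frac12+\frac2p}_{2,\infty}$. All of these spaces are built on $L^{2}$, and by Sobolev embedding they cover \eqref{grad} for $\frac32<q\leq2$; see also \cite{Wolf} for $q=2$.

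The second method, due to \cite{CW}, tests the local energy inequality against a heat kernel in the variable $x_{3}$. It gives the criterion $u^{3}\in L^{p}_{t}L^{q}_{x}$ for $\frac2p+\frac3q<1$. Equality was reached in \cite{WWZ} for $3<q<\infty$, at the price of the Lorentz space $L^{p,1}$ in time.

None of these results gives a scaling-invariant condition at the point $(p,q)=(2,3)$ of \eqref{grad}, which is the subject of this paper. Three things happen at this point. The time exponent is the smallest one that can be paired with the energy dissipation. The component $u^{3}$ just fails to be bounded. Finally, the horizontal integrability exceeds two, so that the potential $\nabla_{h}\Delta_{h}^{-1}\partial_{3}u^{3}$ is not controlled by a Sobolev inequality. Our result is the following.

\begin{theorem}\label{main}
Let $u_{0}\in H^{1}(\R^{3})$ be divergence-free, and let $u$ be the strong solution of \eqref{NS} with maximal time $T^{\ast}$. If $T^{\ast}<\infty$, then
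\begin{equation}\label{c1}
\int_{0}^{T^{\ast}}\n{\nabla u^{3}}_{L^{3}}^{2}+\n{u^{3}}_{\dot B^{0}_{\infty,2}}^{2}\,dt=\infty.
\end{equation}
In particular,
\begin{equation}\label{c2}
\int_{0}^{T^{\ast}}\n{\nabla u^{3}}_{L^{3,2}}^{2}\,dt=\infty\hspace{3mm}\text{and}\hspace{3mm}\int_{0}^{T^{\ast}}\n{u^{3}}_{\dot B^{1}_{3,2}}^{2}\,dt=\infty.
\end{equation}
Moreover,
\begin{equation}\label{c3}
\int_{0}^{T^{\ast}}\n{\nabla u^{3}}_{L^{3}}^{2}\log^{\frac13}\left(e+\n{\nabla u^{3}}_{L^{3}}\right)dt=\infty.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The integrals in \eqref{c1} and \eqref{c2} are scaling-invariant, and the norm in time is the ordinary $L^{2}$-norm.
\item If $f\in\dot H^{\frac32}$, then $\nabla f\in L^{3,2}$. Hence \eqref{c2} contains the case $p=2$ of \cite{HLLZ} for $H^{1}$ data, with one derivative in place of three halves. It neither contains nor follows from the criterion in $\dot B^{\frac32}_{2,\infty}$ of \cite{GXZ}. In the Lebesgue space $L^{3}$, the result of \cite{CW} requires a time exponent larger than two, which \eqref{c3} reduces to a logarithm.
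\item We fall short of \eqref{grad} itself for $q=3$. The loss is the second Lorentz index in \eqref{c2}, or the logarithm in \eqref{c3}. It arises only in Lemma \ref{form}, where $\nabla u^{3}\in L^{3}$ alone would give $\log^{\frac43}M$ in place of $\log M$. We claim nothing for $q>3$.
\item The splitting \eqref{split} and the estimate of $\omega$ in a Lebesgue space of exponent below two come from \cite{CZ}. The energy of horizontal planes and its pairing with a one-dimensional heat kernel come from \cite{CW} and \cite[Section 2]{WWZ}; such energies are also used in \cite{dir} for a criterion on $\partial_{3}u$. The logarithmic argument is in the spirit of \cite{BW,KOT,GXZ}.
\end{enumerate}
\end{remark}

The proof rests on a feedback between the two methods. The dissipation of the planar energy bounds $\omega$ in $L^{\frac65}$ on every plane, and hence the rotational part of $u^{h}$ in $L^{3}$, with a gain of one factor of $\nabla u^{3}$. The rest of the velocity obeys a similar bound, obtained from a frequency cutoff that moves with time and with the size of the energy. The flux of energy across planes is then quadratic in $\nabla u^{3}$ rather than linear, so that square integrability in time suffices. Section 2 contains notations and three lemmas, Section 3 the a priori estimates, and Section 4 a blow-up criterion. They are combined in Section 5. Standard facts are deferred to the Appendix.

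\section{Preliminaries}

The letter $c$ stands for absolute constants, and $A\lesssim B$ means $A\leq cB$. We write $L^{r}_{h}$ for $L^{r}(\R^{2})$ at a fixed $x_{3}$, and $\n{f}_{\Lv{r}}\triangleq\sup_{x_{3}}\n{f(\cdot,x_{3})}_{L^{r}_{h}}$. The Littlewood--Paley operators $\dot\Delta_{j}$ and the Besov spaces are those of \cite{BCD}. The Riesz transforms of $\R^{3}$ are denoted by $R_{i}$, and the Leray projection by $\mathbb{P}$.

A slab of radius $\rho$ is a set $S=\{\lvert x_{3}-z\rvert<\rho\}$, and $3S$ is the concentric slab of radius $3\rho$. We put
\begin{equation*}
[f]_{\rho}\triangleq\rho^{-\frac13}\sup\{\n{f}_{L^{3}(S)}:S\text{ is a slab of radius }\rho\}.
\end{equation*}
H\"older's inequality and a covering by thinner slabs give
\begin{equation}\label{br}
[f]_{\rho}\lesssim\n{f}_{\Lv{3}},\hspace{4mm}[f]_{\rho}\leq\rho^{-\frac13}\n{f}_{L^{3}},\hspace{4mm}[f]_{\rho}\lesssim[f]_{\rho'}\ \text{ if }\rho'\leq\rho.
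\end{equation}
For $s<t$, we let $\Phi_{z,t}(x_{3},s)$ be the one-dimensional heat kernel at time $t-s$ centered at $z$. Thus $(\partial_{s}+\partial_{3}^{2})\Phi_{z,t}=0$, $\int_{\R}\Phi_{z,t}\,dx_{3}=1$ and $\Phi_{z,t}\lesssim(t-s)^{-\frac12}$.

With $\nabla_{h}^{\bot}\triangleq(-\partial_{2},\partial_{1})$, we split $u=v+w$, where
\begin{equation}\label{split}
v\triangleq(\nabla_{h}^{\bot}\Delta_{h}^{-1}\omega,0),\hspace{5mm}w\triangleq(-\nabla_{h}\Delta_{h}^{-1}\partial_{3}u^{3},u^{3}).
\end{equation}
Then $w=\mathbb{T}u$ for the horizontal multiplier $\mathbb{T}f\triangleq(\nabla_{h}\Delta_{h}^{-1}\nabla_{h}\cdot f^{h},f^{3})$, which is bounded on $L^{r}_{h}$ for $1<r<\infty$. On every plane,
\begin{equation}\label{wb}
\n{w}_{L^{2}_{h}}\leq\n{u}_{L^{2}_{h}},\hspace{5mm}\n{\nabla_{h}w}_{L^{3}_{h}}\lesssim\n{\nabla u^{3}}_{L^{3}_{h}}.
\end{equation}

The first lemma is the only place where more than $\nabla u^{3}\in L^{3}$ is needed.

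\begin{lemma}\label{form}
Let $f\in H^{2}(\R^{3})$ and $M\geq3$ satisfy $\n{f}_{\Lv{2}}^{2}\leq M$. Set $F\triangleq\n{\nabla f}_{L^{3}}$ and
\begin{equation}\label{G}
G\triangleq F+\min\left\{\n{f}_{\dot B^{0}_{\infty,2}},\ \n{f}_{L^{2}}+F\log^{\frac16}(e+F)\right\}.
\end{equation}
Then for all $z\in\R$ and $g\in H^{1}(\R^{2})$,
\begin{equation*}
\int_{\R^{2}}\lvert f(x_{h},z)\rvert^{2}g^{2}\,dx_{h}\leq\frac19\n{\nabla_{h}g}_{L^{2}_{h}}^{2}+cG^{2}(\log M)\n{g}_{L^{2}_{h}}^{2}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $F>0$. Let $f_{1}$, $f_{2}$, $f_{3}$ be the sums of $\dot\Delta_{j}f$ over the ranges $2^{j}\leq FM^{-\frac12}$, $FM^{-\frac12}<2^{j}\leq F$ and $2^{j}>F$, respectively. Young's inequality for convolution in mixed norms gives
\begin{equation*}
\n{\dot\Delta_{j}f}_{L^{\infty}}\lesssim2^{j}M^{\frac12},\hspace{5mm}\n{\dot\Delta_{j}f}_{\Lv{3}}\lesssim2^{\frac j3}\n{\dot\Delta_{j}f}_{L^{3}}\lesssim2^{-\frac{2j}{3}}F.
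\end{equation*}
Hence $\n{f_{1}}_{L^{\infty}}\lesssim F$ and $\n{f_{3}}_{\Lv{3}}\lesssim F^{\frac13}$.

The sum $f_{2}$ has at most $c\log M$ terms, so $\n{f_{2}}_{L^{\infty}}\lesssim(\log M)^{\frac12}\n{f}_{\dot B^{0}_{\infty,2}}$. Alternatively, its terms with $j<0$ contribute at most $c\n{f}_{L^{2}}$, and the number $N$ of the other terms satisfies $N\lesssim\min\{\log M,\log(e+F)\}$. By Bernstein's inequality and the embedding $L^{3}\hookrightarrow\dot B^{0}_{3,3}$, these other terms contribute at most
\begin{equation*}
cN^{\frac23}F\lesssim(\log M)^{\frac12}F\log^{\frac16}(e+F).
\end{equation*}
Thus $\n{f_{1}+f_{2}}_{L^{\infty}}\lesssim G(\log M)^{\frac12}$. Finally, by the Gagliardo--Nirenberg inequality,
\begin{equation*}
\int_{\R^{2}}f_{3}^{2}g^{2}\,dx_{h}\lesssim F^{\frac23}\n{g}_{L^{6}_{h}}^{2}\lesssim F^{\frac23}\n{g}_{L^{2}_{h}}^{\frac23}\n{\nabla_{h}g}_{L^{2}_{h}}^{\frac43},
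\end{equation*}
and Young's inequality concludes the proof.
\end{proof}

The nonlocal terms will be dominated by
\begin{equation*}
Q\triangleq\lvert u\rvert^{2}+\sum_{i,j,k,l=1}^{3}\lvert R_{i}R_{j}(u^{k}u^{l})\rvert.
\end{equation*}
In particular, $\pi=\sum_{i,j}R_{i}R_{j}(u^{i}u^{j})$ satisfies $\lvert\pi\rvert\leq Q$.

\begin{lemma}\label{nonlocal}
Let $u\in H^{2}(\R^{3})$ and $\n{u}_{\Lv{2}}\leq m$. For every slab $S$ of radius $\rho$,
\begin{equation}\label{Q}
\n{Q}_{L^{\frac32}(S)}\lesssim\n{u}_{L^{3}(3S)}^{2}+m\rho^{\frac13}[u]_{\rho}.
\end{equation}
For $\sigma>0$ and $0<\theta\leq\rho^{2}$,
\begin{equation}\label{Os}
\n{e^{\sigma\Delta_{h}}e^{\theta\Delta}\mathbb{P}\nabla\cdot(u\otimes u)}_{\Lv{3}}\lesssim\sigma^{-\frac12}\theta^{-\frac23}m\rho^{\frac13}[u]_{\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Set $h(z)\triangleq\n{u(\cdot,z)}_{L^{3}_{h}}$. Then $\n{u\otimes u(\cdot,z)}_{L^{6/5}_{h}}\leq mh(z)$, and for every interval $I$ of length at most $\rho$,
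\begin{equation}\label{hI}
\int_{I}h\,dz\leq\lvert I\rvert^{\frac23}\rho^{\frac13}[u]_{\rho}.
\end{equation}

The part of $u\otimes u$ supported in $3S$ gives the first term of \eqref{Q}, by the Calder\'on--Zygmund theorem. Away from the origin, the kernel of $R_{i}R_{j}$ is $O(\lvert x\rvert^{-3})$, so its $L^{6/5}_{h}$-norm at height $\zeta$ is $O(\lvert\zeta\rvert^{-\frac43})$. By Young's inequality on planes and \eqref{hI}, the remaining part is bounded in $L^{3/2}_{h}$, at every height $z$ in $S$, by
\begin{equation*}
cm\int_{\lvert z-z'\rvert\geq\rho}\lvert z-z'\rvert^{-\frac43}h(z')\,dz'\lesssim m\rho^{-\frac13}[u]_{\rho}.
\end{equation*}
Integration in $z$ proves \eqref{Q}.

The kernel of $e^{\theta\Delta}\mathbb{P}\nabla\cdot$ is $O((\theta+\lvert x\rvert^{2})^{-2})$ (see \cite{LR}), so its $L^{1}_{h}$-norm at height $\zeta$ is $O((\theta+\zeta^{2})^{-1})$. Also, $e^{\sigma\Delta_{h}}$ maps $L^{6/5}_{h}$ to $L^{3}_{h}$ with norm $c\sigma^{-\frac12}$. The left side of \eqref{Os} is therefore at most
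\begin{equation*}
c\sigma^{-\frac12}m\sup_{z}\int_{\R}\frac{h(z')}{\theta+\lvert z-z'\rvert^{2}}\,dz'.
\end{equation*}
It remains to apply \eqref{hI} on intervals of length $\theta^{\frac12}$.
\end{proof}

For functions on a time interval $(t_{1},t_{0})$ we use the weighted norm
\begin{equation*}
\n{h}_{\ast}\triangleq\left(\int_{t_{1}}^{t_{0}}(t_{0}-t)^{-\frac23}h(t)^{2}\,dt\right)^{\frac12}.
\end{equation*}

\begin{lemma}\label{Hardy}
For $0\leq\beta<1$, the operator
\begin{equation*}
H_{\beta}h(t)\triangleq\int_{t_{1}}^{t}(t-s)^{-\beta}(t_{0}-s)^{\beta-1}h(s)\,ds
\end{equation*}
is bounded in $\n{\cdot}_{\ast}$, with a norm bounded in terms of $\beta$ alone.
\end{lemma}

\begin{proof}
Regard $h$ as a function of $\tau=t_{0}-t$, extended by zero to $(0,\infty)$. Then
\begin{equation*}
H_{\beta}h(\tau)=\int_{1}^{\infty}(\sigma-1)^{-\beta}\sigma^{\beta-1}h(\sigma\tau)\,d\sigma,\hspace{5mm}\n{h(\sigma\,\cdot)}_{\ast}=\sigma^{-\frac16}\n{h}_{\ast}.
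\end{equation*}
Since $(\sigma-1)^{-\beta}\sigma^{\beta-\frac76}$ is integrable on $(1,\infty)$, the claim follows from Minkowski's inequality.
\end{proof}

\section{Three Propositions}

Let $F(t)$ and $G(t)$ be the quantities of Lemma \ref{form} for $f=u^{3}(t)$. Throughout this section we assume that $T^{\ast}<\infty$ and $G\in L^{2}(0,T^{\ast})$. Let $K\geq1$ and $\epsilon\in(0,1]$ be parameters, to be fixed in Proposition \ref{P3}. We choose $t_{1}\in(0,T^{\ast})$ such that
\begin{equation}\label{eps}
\int_{t_{1}}^{T^{\ast}}F^{2}\,dt\leq\int_{t_{1}}^{T^{\ast}}G^{2}\,dt\leq\epsilon^{2}.
\end{equation}
Our main quantity is the nondecreasing function
\begin{equation}\label{M}
M(t)\triangleq3+\sup_{z\in\R,\ t_{1}\leq t'\leq t}\left(\n{u(\cdot,z,t')}_{L^{2}_{h}}^{2}+\int_{t_{1}}^{t'}\!\!\int_{\R^{3}}\lvert\nabla u\rvert^{2}\Phi_{z,t'}\,dxds\right),
\end{equation}
which is finite for $t<T^{\ast}$ because $u$ is smooth. For $s<t$, the semigroup property writes $\Phi_{z,t}$, at times before $s$, as an average of the kernels $\Phi_{z',s}$. Hence
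\begin{equation}\label{Carl}
\int_{t_{1}}^{s}\int_{\R^{3}}\lvert\nabla u\rvert^{2}\Phi_{z,t}\,dxds'\leq M(s),\hspace{5mm}t_{1}\leq s\leq t.
\end{equation}

We fix $t_{2}\in(t_{1},T^{\ast})$ and define on $[t_{1},t_{2}]$
\begin{align*}
&b(t)\triangleq G(t)^{2}\log M(t_{2}),\hspace{5mm}B(t)\triangleq\int_{t_{1}}^{t}b\,ds,\hspace{5mm}\Lambda(t)\triangleq e^{KB(t)},\\
&A\triangleq\sup_{t_{1}\leq t\leq t_{2}}M(t)^{\frac12}\Lambda(t)^{-1},\hspace{5mm}m(t)\triangleq A\Lambda(t).
\end{align*}
Then $m$ is nondecreasing, and
\begin{equation}\label{m}
3\leq M(t)\leq m(t)^{2},\hspace{5mm}\int_{t_{1}}^{t}b\,m^{2}\,ds\leq\frac{m(t)^{2}}{2K}.
\end{equation}
Constants denoted by $c_{0}$ may depend on $T^{\ast}$, $\n{u_{0}}_{L^{2}}$ and $\n{u(t_{1})}_{H^{4}}$. They never depend on $K$, on $t_{2}$, or on the height $z$.

\begin{proposition}\label{P1}
There is an absolute constant $K_{0}$ such that, if $K\geq K_{0}$, then for $t_{1}\leq t\leq t_{2}$,
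\begin{equation*}
\n{v(t)}_{\Lv{3}}\leq c\,m(t)\alpha(t)+c_{0}\Lambda(t),\hspace{5mm}\alpha(t)^{2}\triangleq\int_{t_{1}}^{t}(t-s)^{-\frac13}F(s)^{2}\,ds.
\end{equation*}
\end{proposition}

\begin{proof}
Since $\omega(t_{1})$ need not lie in $L^{\frac65}$, we first remove its heat flow. Set $\omega_{L}(s)\triangleq e^{(s-t_{1})\Delta}\omega(t_{1})$ and $\tilde\omega\triangleq\omega-\omega_{L}$. The third component of the vorticity equation gives
\begin{equation}\label{om}
(\partial_{s}+u\cdot\nabla-\Delta)\tilde\omega=\Sigma\triangleq\Omega\cdot\nabla u^{3}-u\cdot\nabla\omega_{L},\hspace{5mm}\tilde\omega(t_{1})=0.
\end{equation}
Fix $z\in\R$ and $t\in(t_{1},t_{2}]$, and write $\Phi=\Phi_{z,t}$ and $g\triangleq\lvert\tilde\omega\rvert^{\frac35}$. As justified in the Appendix, for almost every $s\in(t_{1},t)$,
\begin{equation}\label{65}
\frac{d}{ds}\int g^{2}\Phi\,dx+\frac23\int\lvert\nabla g\rvert^{2}\Phi\,dx\leq\int u^{3}g^{2}\partial_{3}\Phi\,dx+\frac65\int\lvert\Sigma\rvert\lvert\tilde\omega\rvert^{\frac15}\Phi\,dx.
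\end{equation}
We integrate by parts in the first term on the right and apply Lemma \ref{form} on each plane:
\begin{align*}
\int u^{3}g^{2}\partial_{3}\Phi\,dx&\leq\int\left(\lvert\partial_{3}u^{3}\rvert g^{2}+\frac13\lvert\partial_{3}g\rvert^{2}+3\lvert u^{3}g\rvert^{2}\right)\Phi\,dx\\
&\leq\int\left(\lvert\partial_{3}u^{3}\rvert g^{2}+\frac13\lvert\nabla g\rvert^{2}+c\,b\,g^{2}\right)\Phi\,dx.
\end{align*}
Moreover, $g^{2}\lesssim(\lvert\nabla u\rvert+\lvert\omega_{L}\rvert)\lvert\tilde\omega\rvert^{\frac15}$. Let $W(s)\triangleq(\int g^{2}\Phi\,dx)^{\frac56}$. H\"older's inequality for the measure $\Phi\,dx$, with the exponents $3$, $2$ and $6$, now yields
\begin{equation*}
\frac{d}{ds}W^{\frac65}\lesssim b\,W^{\frac65}+kW^{\frac15},
\end{equation*}
where
\begin{equation*}
k\triangleq\n{\nabla u^{3}}_{L^{3}(\Phi)}\left(\n{\nabla u}_{L^{2}(\Phi)}+\n{\omega_{L}}_{L^{2}(\Phi)}\right)+\n{u}_{L^{2}(\Phi)}\n{\nabla\omega_{L}}_{L^{3}(\Phi)}.
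\end{equation*}
Let $D(s)$ denote the left side of \eqref{Carl}, so that $D'=\n{\nabla u}_{L^{2}(\Phi)}^{2}$. The norms of $\omega_{L}$ above are at most $c_{0}$, and $\n{u}_{L^{2}(\Phi)}\leq c_{0}(t-s)^{-\frac14}$ by the energy identity. Therefore
\begin{equation*}
k\leq c(t-s)^{-\frac16}F\,(D')^{\frac12}+c_{0}\left((t-s)^{-\frac16}F+(t-s)^{-\frac14}\right),
\end{equation*}
and the last term has integral at most $c_{0}$ over $(t_{1},t)$.

Now $W(t_{1})=0$, and $W(s)\to\n{\tilde\omega(\cdot,z,t)}_{L^{6/5}_{h}}$ as $s\uparrow t$. The Gronwall and Cauchy--Schwarz inequalities give, for an absolute constant $c_{1}$,
\begin{equation}\label{W}
\n{\tilde\omega(\cdot,z,t)}_{L^{6/5}_{h}}\leq c\,\alpha(t)\left(\int_{t_{1}}^{t}e^{2c_{1}(B(t)-B(s))}D'(s)\,ds\right)^{\frac12}+c_{0}e^{c_{1}B(t)}.
\end{equation}
Take $K_{0}\triangleq\max\{1,2c_{1}\}$. By \eqref{Carl} and \eqref{m}, $D(s)\leq m(t)^{2}e^{-2K(B(t)-B(s))}$. After an integration by parts, the integral in \eqref{W} is thus at most
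\begin{equation*}
m(t)^{2}\left(1+2c_{1}\int_{t_{1}}^{t}b(s)e^{-2(K-c_{1})(B(t)-B(s))}\,ds\right)\leq2m(t)^{2}.
\end{equation*}
Hence $\n{\tilde\omega(t)}_{\Lv{6/5}}\leq c\,m(t)\alpha(t)+c_{0}\Lambda(t)$. Finally,
\begin{equation*}
v(t)=e^{(t-t_{1})\Delta}v(t_{1})+(\nabla_{h}^{\bot}\Delta_{h}^{-1}\tilde\omega(t),0).
\end{equation*}
The first term is at most $c_{0}$ in $\Lv{3}$, and $\nabla_{h}^{\bot}\Delta_{h}^{-1}$ maps $L^{6/5}_{h}$ to $L^{3}_{h}$ by the Hardy--Littlewood--Sobolev inequality. This proves Proposition \ref{P1}.
\end{proof}

\begin{proposition}\label{P2}
Let $K\geq K_{0}$ and $t_{0}\in(t_{1},t_{2}]$. Write $\tau\triangleq t_{0}-t$ and $Z(t)\triangleq[u(t)]_{\sqrt\tau}$. Then
\begin{align}
\n{Z}_{\ast}&\leq c\,\epsilon\,m(t_{0})+c_{0}\Lambda(t_{0}),\label{Z1}\\
\int_{t_{1}}^{t_{0}}\tau^{-\frac16}FZ^{2}\,dt&\leq c\,\epsilon^{2}m(t_{0})^{2}+c_{0}\Lambda(t_{0})^{2}.\label{Z2}
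\end{align}
\end{proposition}

\begin{proof}
In this proof $m$ and $\Lambda$ stand for $m(t_{0})$ and $\Lambda(t_{0})$. Define $Z_{v}$ and $Z_{w}$ in the same way as $Z$, so that $Z\leq Z_{v}+Z_{w}$. All three are bounded functions, since $t_{0}<T^{\ast}$.

We begin with $v$. The integrals $\int_{s}^{t_{0}}\tau^{-\beta}(t-s)^{\beta-1}dt$ with $\beta=\frac13,\frac23$ do not depend on $s$. By Fubini's theorem and \eqref{eps}, it follows that $\n{\alpha}_{\ast}\lesssim\epsilon$ and
\begin{equation*}
\int_{t_{1}}^{t_{0}}\tau^{-\frac16}F\alpha^{2}\,dt\leq\int_{t_{1}}^{t_{0}}F(s)^{2}\,\epsilon\left(\int_{s}^{t_{0}}\tau^{-\frac13}(t-s)^{-\frac23}dt\right)^{\frac12}ds\lesssim\epsilon^{3}.
\end{equation*}
Thus \eqref{br} and Proposition \ref{P1} give
\begin{equation}\label{Zv}
\n{Z_{v}}_{\ast}\leq c\epsilon m+c_{0}\Lambda,\hspace{5mm}\int_{t_{1}}^{t_{0}}\tau^{-\frac16}FZ_{v}^{2}\,dt\leq c\epsilon^{3}m^{2}+c_{0}\Lambda^{2}.
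\end{equation}

We turn to $w$. Let $\delta\in(0,1)$ be a small absolute constant, and set
\begin{equation*}
\ell\triangleq\frac{m}{\delta},\hspace{5mm}\bar w(t)\triangleq e^{\ell^{2}\tau\Delta_{h}}w(t).
\end{equation*}
By \eqref{wb},
\begin{equation}\label{hi}
\n{w-\bar w}_{L^{3}}\lesssim\ell\tau^{\frac12}F,\hspace{5mm}\n{\ell^{2}\Delta_{h}\bar w}_{L^{3}}\lesssim\ell\tau^{-\frac12}F.
\end{equation}
The first bound and \eqref{br} give $[w-\bar w]_{\sqrt\tau}\lesssim\ell\tau^{\frac13}F$, and $\n{\tau^{\frac13}F}_{\ast}\leq\epsilon$. The low frequencies satisfy
\begin{equation*}
(\partial_{t}-\Delta)\bar w=-\ell^{2}\Delta_{h}\bar w-\mathbb{T}e^{\ell^{2}\tau\Delta_{h}}\mathbb{P}\nabla\cdot(u\otimes u).
\end{equation*}
We apply Duhamel's formula from the time $t_{1}$. For the first source we use \eqref{hi} and the fact that $e^{\theta\Delta}$ maps $L^{3}$ to $\Lv{3}$ with norm $c\theta^{-\frac16}$. For the second we use \eqref{Os} with $\theta=t-s$, $\rho^{2}=t_{0}-s$ and $\sigma=\ell^{2}(t_{0}-s)$. This gives
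\begin{align*}
\n{\bar w(t)}_{\Lv{3}}\leq{}&c_{0}+c\ell\int_{t_{1}}^{t}(t-s)^{-\frac16}(t_{0}-s)^{-\frac12}F(s)\,ds\\
&+\frac{cm}{\ell}\int_{t_{1}}^{t}(t-s)^{-\frac23}(t_{0}-s)^{-\frac13}Z(s)\,ds\\
={}&c_{0}+c\ell H_{\frac16}(\tau^{\frac13}F)(t)+c\delta H_{\frac23}Z(t).
\end{align*}
By Lemma \ref{Hardy} and \eqref{br},
\begin{equation*}
\n{Z_{w}}_{\ast}\leq c_{0}+c\delta^{-1}\epsilon m+c\delta\left(\n{Z_{v}}_{\ast}+\n{Z_{w}}_{\ast}\right).
\end{equation*}
We fix $\delta$ so that $c\delta\leq\frac12$. Together with \eqref{Zv}, this yields
\begin{equation}\label{Zw}
\n{Z_{w}}_{\ast}\leq c\epsilon m+c_{0}\Lambda,
\end{equation}
and \eqref{Z1} follows.

To prove \eqref{Z2}, we use $\n{w}_{L^{3}_{h}}\lesssim\n{w}_{L^{2}_{h}}^{\frac34}\n{\nabla_{h}w}_{L^{3}_{h}}^{\frac14}$, then \eqref{wb}, and then H\"older's inequality in $x_{3}$. Since $m\geq1$, we obtain
\begin{equation*}
Z_{w}\lesssim m\tau^{-\frac16}(\tau^{\frac12}F)^{\frac14}.
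\end{equation*}
If $\tau^{\frac12}F\leq1$, we apply this bound to one of the two factors in $Z_{w}^{2}$. Otherwise we apply it to both. In either case,
\begin{equation*}
\tau^{-\frac16}FZ_{w}^{2}\lesssim m\tau^{-\frac13}FZ_{w}+m^{2}F^{2}.
\end{equation*}
The integral of the right side is at most $m\epsilon\n{Z_{w}}_{\ast}+m^{2}\epsilon^{2}$. Now \eqref{Zv}, \eqref{Zw} and Young's inequality give \eqref{Z2}. This proves Proposition \ref{P2}.
\end{proof}

\begin{proposition}\label{P3}
There are absolute constants $K$ and $\epsilon$ such that, with $t_{1}$ as in \eqref{eps},
\begin{equation}\label{final}
\sup_{t_{1}\leq t<T^{\ast}}M(t)<\infty,\hspace{5mm}\int_{t_{1}}^{T^{\ast}}(T^{\ast}-t)^{-\frac23}[u(t)]_{\sqrt{T^{\ast}-t}}^{2}\,dt<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $E(x_{3},t)\triangleq\n{u(\cdot,x_{3},t)}_{L^{2}_{h}}^{2}$. Multiplying \eqref{NS} by $u$ and integrating over a plane, we find
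\begin{equation}\label{E}
(\partial_{t}-\partial_{3}^{2})E+2\n{\nabla u}_{L^{2}_{h}}^{2}=-2\int_{\R^{2}}\left((u\cdot\nabla)u+\nabla\pi\right)\cdot u\,dx_{h}.
\end{equation}
We rewrite the right side so that the pressure is always multiplied by a derivative of $u^{3}$. Since $\nabla_{h}\cdot u^{h}=-\partial_{3}u^{3}$, the horizontal components give
\begin{equation}\label{Eh}
\int_{\R^{2}}\left((u\cdot\nabla)u^{h}+\nabla_{h}\pi\right)\cdot u^{h}\,dx_{h}=\int_{\R^{2}}\partial_{3}u^{3}\left(\tfrac12\lvert u^{h}\rvert^{2}+\pi\right)+u^{3}u^{h}\cdot\partial_{3}u^{h}\,dx_{h}.
\end{equation}
For the vertical component we use $\partial_{i}R_{j}=\partial_{j}R_{i}$ and $R_{3}^{2}=-\mathrm{Id}-R_{1}^{2}-R_{2}^{2}$. These give $\partial_{3}\pi=-\partial_{3}(u^{3})^{2}+\nabla_{h}\cdot\Pi$, where for $k=1,2$,
\begin{equation*}
\Pi^{k}\triangleq\sum_{j=1}^{3}R_{3}R_{j}(u^{k}u^{j})+R_{3}^{2}(u^{3}u^{k})-R_{3}R_{k}\left((u^{3})^{2}\right).
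\end{equation*}
The term $\partial_{3}(u^{3})^{2}$ cancels against the one in $\nabla\cdot(u^{3}u)$, so that
\begin{equation}\label{Ev}
\int_{\R^{2}}\left((u\cdot\nabla)u^{3}+\partial_{3}\pi\right)u^{3}\,dx_{h}=-\int_{\R^{2}}(u^{3}u^{h}+\Pi)\cdot\nabla_{h}u^{3}\,dx_{h}.
\end{equation}
Lemma \ref{form} with $g=\lvert u\rvert$ shows that $2\n{u^{3}u}_{L^{2}_{h}}\n{\partial_{3}u}_{L^{2}_{h}}\leq\n{\nabla u}_{L^{2}_{h}}^{2}+c\,bE$. Hence \eqref{E}--\eqref{Ev} imply, on $[t_{1},t_{2}]$,
\begin{equation*}
(\partial_{t}-\partial_{3}^{2})E+\n{\nabla u}_{L^{2}_{h}}^{2}\leq c\,bE+c\int_{\R^{2}}\lvert\nabla u^{3}\rvert Q\,dx_{h}.
\end{equation*}

We multiply this by $\Phi=\Phi_{z,t_{0}}$, where $t_{0}\in(t_{1},t_{2}]$, and integrate. Summing \eqref{Q} over slabs of radius $\sqrt\tau$ against the Gaussian weight gives
\begin{equation*}
\int_{\R^{3}}\lvert\nabla u^{3}\rvert Q\Phi\,dx\leq F\n{Q\Phi}_{L^{\frac32}}\lesssim\tau^{-\frac16}FZ^{2}+m(t_{0})\tau^{-\frac13}FZ.
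\end{equation*}
The last term has time integral at most $m(t_{0})\epsilon\n{Z}_{\ast}$. By Proposition \ref{P2} and \eqref{m}, we arrive at
\begin{equation*}
E(z,t_{0})+\int_{t_{1}}^{t_{0}}\!\!\int_{\R^{3}}\lvert\nabla u\rvert^{2}\Phi\,dxdt\leq c_{0}\Lambda(t_{0})^{2}+c\left(\epsilon^{2}+\frac1K\right)m(t_{0})^{2}.
\end{equation*}
The right side is nondecreasing in $t_{0}$, so it also bounds $M(t_{0})$ once $c_{0}$ is enlarged. Dividing by $\Lambda(t_{0})^{2}$ and taking the supremum, we obtain
\begin{equation*}
A^{2}\leq c_{0}+c\left(\epsilon^{2}+K^{-1}\right)A^{2}.
\end{equation*}
We now fix $K\geq K_{0}$ with $c/K\leq\frac14$, and then $\epsilon$ with $c\epsilon^{2}\leq\frac14$ and $K\epsilon^{2}\leq\frac14$. Then $A\leq c_{0}$. By \eqref{eps}, $\Lambda(t_{2})\leq M(t_{2})^{\frac14}$, and consequently
\begin{equation*}
M(t_{2})\leq A^{2}\Lambda(t_{2})^{2}\leq c_{0}M(t_{2})^{\frac12}.
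\end{equation*}
Thus $M(t_{2})$, $\Lambda(t_{2})$ and $m(t_{2})$ are bounded independently of $t_{2}$, which is the first claim. For the second, we take $t_{0}=t_{2}$ in \eqref{Z1} and let $t_{2}\uparrow T^{\ast}$. Since $[u(t)]_{\rho}$ is lower semicontinuous in $\rho$, Fatou's lemma applies. This proves Proposition \ref{P3}.
\end{proof}

\section{Blow-up criterion}

We use the theorem of \cite{CKN} in the form given in \cite{Lin}. There is an absolute constant $\epsilon_{0}>0$ with the following property. If $(u,\pi)$ is a suitable weak solution in $B_{r}(x_{0})\times(T-r^{2},T)$ and
\begin{equation}\label{CKN}
\frac{1}{r^{2}}\int_{T-r^{2}}^{T}\int_{B_{r}(x_{0})}\lvert u\rvert^{3}+\lvert\pi\rvert^{\frac32}\,dxdt\leq\epsilon_{0},
\end{equation}
then $\lvert u\rvert\leq c/r$ in $B_{r/2}(x_{0})\times(T-\frac{r^{2}}{4},T)$.

\begin{proposition}\label{P4}
Let $u$ be a strong solution with maximal time $T^{\ast}<\infty$. Let $t_{1}\in(0,T^{\ast})$, and define $M$ by \eqref{M}. Then the two bounds in \eqref{final} cannot both hold.
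\end{proposition}

\begin{proof}
Suppose that they do, and let $\bar M\triangleq\sup M$. For $r^{2}<T^{\ast}-t_{1}$, put $I\triangleq(T^{\ast}-r^{2},T^{\ast})$, and let $\eta(r)$ be the integral in \eqref{final} restricted to $I$. Then $\eta(r)\to0$ as $r\to0$. Let $S$ be any slab of radius $r$. By \eqref{br},
\begin{equation}\label{L2}
\int_{I}[u]_{r}^{2}\,dt\lesssim r^{\frac43}\eta(r),\hspace{5mm}\int_{I}\n{u}_{L^{3}(3S)}^{2}\,dt\lesssim r^{2}\eta(r).
\end{equation}

Next, for $t'\in I$, we integrate \eqref{M} over the heights $z$ of $3S$. Since $\int\Phi_{z,t'}\,dz\geq\frac14$ on $3S$ at all earlier times in $I$, letting $t'\uparrow T^{\ast}$ gives
\begin{equation*}
\sup_{t\in I}\n{u}_{L^{2}(3S)}^{2}+\int_{I}\n{\nabla u}_{L^{2}(3S)}^{2}\,dt\lesssim r\bar M.
\end{equation*}
By the Sobolev inequality on the slab,
\begin{equation*}
\n{u}_{L^{3}(3S)}^{4}\lesssim\n{u}_{L^{2}(3S)}^{2}\left(\n{\nabla u}_{L^{2}(3S)}^{2}+r^{-2}\n{u}_{L^{2}(3S)}^{2}\right),
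\end{equation*}
so that $\int_{I}\n{u}_{L^{3}(3S)}^{4}dt\lesssim r^{2}\bar M^{2}$. We combine this with \eqref{L2} and \eqref{Q}, using H\"older's inequality in time:
\begin{align*}
\int_{I}\int_{S}\lvert u\rvert^{3}+\lvert\pi\rvert^{\frac32}\,dxdt&\lesssim\int_{I}\n{u}_{L^{3}(3S)}^{3}+\bar M^{\frac34}r^{\frac12}[u]_{r}^{\frac32}\,dt\\
&\lesssim r^{2}\left(\bar M\eta(r)^{\frac12}+\bar M^{\frac34}\eta(r)^{\frac34}\right).
\end{align*}
Hence \eqref{CKN} holds with $T=T^{\ast}$ for one small $r$ and all $x_{0}\in\R^{3}$. Then $u$ is bounded on $\R^{3}\times(T^{\ast}-\frac{r^{2}}{4},T^{\ast})$, which contradicts the maximality of $T^{\ast}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $T^{\ast}<\infty$, and suppose that the integral in \eqref{c1} or the one in \eqref{c3} is finite. Since $\n{u^{3}(t)}_{L^{2}}\leq\n{u_{0}}_{L^{2}}$, the function $G$ given by \eqref{G} belongs to $L^{2}(0,T^{\ast})$ in either case. Proposition \ref{P3} then yields \eqref{final}, which is impossible by Proposition \ref{P4}. This proves \eqref{c1} and \eqref{c3}. Finally, \eqref{c2} follows from \eqref{c1} and the embeddings \eqref{emb} below. \qed

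\section{Appendix}

\subsection{Local theory}

We have used the following classical facts (see \cite{Leray,BCD,LR}). For divergence-free $u_{0}\in H^{1}$, there is a unique maximal solution
\begin{equation*}
u\in C([0,T^{\ast});H^{1})\cap L^{2}_{loc}([0,T^{\ast});H^{2}).
\end{equation*}
It satisfies the energy identity and belongs to $C^{\infty}((0,T^{\ast});H^{k})$ for every $k$. If $T^{\ast}<\infty$, then $\n{u(t)}_{L^{\infty}}\to\infty$ as $t\uparrow T^{\ast}$. In that case $u\in L^{3}$ and $\pi\in L^{\frac32}$ on $\R^{3}\times(0,T^{\ast})$, so $(u,\pi)$ is a suitable weak solution there.

\subsection{Additional estimates}

We first justify \eqref{65}. The function $\tilde\omega$ solves the heat equation with zero data and source $\Omega\cdot\nabla u^{3}-u\cdot\nabla\omega$. This source is a sum of products of $H^{k}$-functions for every $k$, so $\tilde\omega\in C^{1}([t_{1},t_{2}];W^{k,\frac65})$ for every $k$. For $\nu>0$, let
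\begin{equation*}
\phi_{\nu}(y)\triangleq(y^{2}+\nu^{2})^{\frac35}-\nu^{\frac65},\hspace{5mm}g_{\nu}\triangleq(\tilde\omega^{2}+\nu^{2})^{\frac{3}{10}}-\nu^{\frac35}.
\end{equation*}
Then $0\leq\phi_{\nu}(y)\leq\lvert y\rvert^{\frac65}$, $\lvert\phi_{\nu}'(y)\rvert\leq\frac65\lvert y\rvert^{\frac15}$, and
\begin{equation*}
\phi_{\nu}''(\tilde\omega)\lvert\nabla\tilde\omega\rvert^{2}\geq\frac{6}{25}(\tilde\omega^{2}+\nu^{2})^{-\frac25}\lvert\nabla\tilde\omega\rvert^{2}\geq\frac23\lvert\nabla g_{\nu}\rvert^{2}.
\end{equation*}
We multiply \eqref{om} by $\phi_{\nu}'(\tilde\omega)\Phi$ and integrate over $\R^{3}\times(s_{1},s_{2})$, where $s_{2}<t$. Letting $\nu\to0$, by dominated convergence and weak lower semicontinuity of the gradient term, we obtain the time-integrated form of \eqref{65}. Since $s_{1}$ and $s_{2}$ are arbitrary, \eqref{65} follows.

It remains to verify, for $f\in H^{2}(\R^{3})$, the embeddings
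\begin{equation}\label{emb}
\n{\nabla f}_{L^{3}}+\n{f}_{\dot B^{0}_{\infty,2}}\lesssim\min\left\{\n{\nabla f}_{L^{3,2}},\n{f}_{\dot B^{1}_{3,2}}\right\}.
\end{equation}
Bernstein's inequality gives $L^{2}\hookrightarrow\dot B^{-\frac32}_{\infty,\infty}$ and $L^{6}\hookrightarrow\dot B^{-\frac12}_{\infty,\infty}$. Real interpolation with parameters $(\frac12,2)$ then gives $L^{3,2}\hookrightarrow\dot B^{-1}_{\infty,2}$. Together with $L^{3,2}\hookrightarrow L^{3}$, this proves the first bound. The second follows from $\dot B^{0}_{3,2}\hookrightarrow L^{3}$ and $\dot B^{1}_{3,2}\hookrightarrow\dot B^{0}_{\infty,2}$ (see \cite{BCD}).

\end{document}
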